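\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\vdiv}{\mathop{\rm div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\mi}{\mu_{\rm in}}
\newcommand{\mo}{\mu_{\rm out}}
\newcommand{\Oi}{\Omega_{\rm in}}
\newcommand{\Oo}{\Omega_{\rm out}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Thin viscous sheets do not rupture]{Two-phase Stokes flow by capillarity in the plane:\\ thin viscous sheets do not rupture}
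\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a periodic sheet of viscous fluid which is embedded in a second viscous fluid and moves by surface tension according to the two-dimensional Stokes equations. For every viscosity ratio and every positive thickness profile, we prove that a sufficiently thin sheet with this profile evolves for all times, never pinches off, and becomes flat. The relative variation of the thickness may be arbitrarily large. We also show that the associated nonlocal thin film equation is globally solvable for all positive initial data in $H^2$. The proofs rest on a new entropy inequality, obtained from a two-point sum of squares, and on estimates for the Stokes transmission problem which are uniform in the thickness.
\end{abstract}

\maketitle

\section{Introduction}

A flow driven by surface tension can break down in two ways: the interface may lose its regularity, or two parts of it may meet. For quasistationary two-phase Stokes flow the local theory is well developed. After the work of Badea and Duchon \cite{BaDu98}, Matioc and Prokert \cite{MP21,MP22} proved well-posedness in subcritical Sobolev spaces for a graph separating two fluids in the plane, first for equal and then for different viscosities. They also showed that the solution is global if its Sobolev norm stays bounded. The periodic problem is treated in \cite{BM24,BM25}, and bounded geometries in \cite{PS16}. The unconditional global results in these works concern small neighborhoods of equilibria. They leave open whether capillary forces can break a thin layer of one fluid which is enclosed by the other.

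The difficulty is that thin layers obey degenerate parabolic equations of higher order, which have no maximum principle. For the classical thin film equation $h_t+(h^nh_{xxx})_x=0$, entropy estimates yield positivity when $n\geq 7/2$ \cite{BF90,BBDK94,BBD95}, whereas rupture in finite time occurs when $0<n<1$ \cite{R26}. Pinch-off is also predicted for thin Hele-Shaw threads, where $n=1$ \cite{CDG93}. Accordingly, the rigorous thin film limits for Stokes flow on a rigid bottom \cite{GP08} and for Hele-Shaw threads \cite{MP12} hold on bounded intervals of the slow time on which the limit is assumed to be positive. For a viscous layer inside another viscous fluid, Pernas-Casta\~no and Vel\'azquez \cite{PV21} derived an asymptotic model for the faster time scale on which the layer straightens, and showed that the layer does not break within that model. The drainage which could lead to rupture takes place much later.

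In this paper we exclude rupture of thin periodic sheets for the full Stokes problem and for all times. Let $\bS:=\R/2\pi\mathbb{Z}$ and $\Omega:=\bS\times\R$. We seek functions $f_-(t)<f_+(t)$ on $\bS$, with graphs $\Gamma_\pm(t)$. The sheet $\Oi(t):=\{f_-(t)<y<f_+(t)\}$ has viscosity $\mi$, the ambient fluid $\Oo(t):=\Omega\setminus\ov{\Oi(t)}$ has viscosity $\mo$, and $\mu$ denotes the resulting piecewise constant function. The velocity $v$ and the pressure $p$ satisfy
\begin{subequations}\label{STOKES}
\begin{equation}\label{prob}
\left.
\begin{array}{rcll}
\mu\Delta v-\nabla p&=&0&\mbox{in $\Oi(t)\cup\Oo(t)$,}\\
\vdiv v&=&0&\mbox{in $\Oi(t)\cup\Oo(t)$,}\\{}
[v]&=&0&\mbox{on $\Gamma_\pm(t)$,}\\{}
[2\mu e(v)-pI]\nu_\pm&=&-\sigma\kappa_\pm\nu_\pm&\mbox{on $\Gamma_\pm(t)$,}\\
\p_tf_\pm&=&v_2-f_\pm'v_1&\mbox{on $\Gamma_\pm(t)$,}\\
\nabla v,\ p&\in&L_2(\Omega).&
\end{array}\right\}
\end{equation}
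Here $e(v)$ is the symmetric gradient, $\nu_\pm$ is the upward unit normal, $[\,\cdot\,]$ is the upper minus the lower trace, and $\sigma>0$ is the surface tension coefficient. The curvature is $\kappa_\pm=(f_\pm'/\omega_\pm)'$, where $\omega_\pm:=(1+f_\pm'^2)^{1/2}$. The velocity is determined up to a constant vector. We fix the frame by requiring that the vertical flux $\int_\bS v_2\,dx$ vanishes, and that the average of $v_1$ across the sheet has mean zero over $\bS$. The initial sheet has midline $\e b_0$ and thickness $2\e h_0$:
\begin{equation}\label{IC}
f_\pm(0)=\e(b_0\pm h_0).
\end{equation}
\end{subequations}
A solution on $[0,T]$ is a pair $f=(f_+,f_-)$ with $f_-<f_+$ in the space
\[
\bE(T):=L_2((0,T),H^{5/2}(\bS)^2)\cap H^1((0,T),H^{3/2}(\bS)^2)\hookrightarrow {\rm C}([0,T],H^2(\bS)^2)
\]
which satisfies \eqref{STOKES}, the Stokes system being understood in the weak sense \eqref{weak}. Below, $\|\cdot\|_s$ is the norm of $H^s(\bS)$, and $b_*,h_*$ are the mean values of $b_0,h_0$. Our main result is the following.

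\begin{thm}\label{MT1}
Let $\mi,\mo,\sigma>0$ and $M\geq1$ be given. There are positive constants $\e_0$, $\theta$, and $C$ such that the following holds for all $\e\in(0,\e_0]$ and all $b_0,h_0\in H^2(\bS)$ with
\[
\|b_0\|_2+\|h_0\|_2\leq M\qquad\text{and}\qquad \min h_0\geq 1/M.
\]
\begin{itemize}
\item[(i)] {\em (Global existence)} Problem \eqref{STOKES} has a unique solution $f_\pm=\e(b\pm h)$ on $[0,\infty)$. It belongs to ${\rm C}((0,\infty),H^k(\bS)^2)$ for every $k\in\N$.
\item[(ii)] {\em (No rupture)} With $E_0:=\|b_0'\|_0^2+\|h_0'\|_0^2$ and $S_0:=\int_\bS h_0^{-2}\,dx$, we have
\[
\Big|\log\frac{h(t,x)}{h_*}\Big|\leq\frac12\sqrt{E_0S_0}+C\sqrt\e\qquad\text{for all $t\geq0$ and $x\in\bS$.}
\]
\item[(iii)] {\em (Relaxation)} $\|b(t)-b_*\|_2+\|h(t)-h_*\|_2\leq Ce^{-\theta\e^2t}$ for all $t\geq0$.
\end{itemize}
\end{thm}

In the slow time $\tau:=\sigma\e^2t/(2\mo)$, the thickness is approximately governed by
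\begin{equation}\label{TFE}
\p_\tau h+\big(h\,\Lambda^{-1}(hh''')\big)'=0,\qquad h(0)=h_0,
\end{equation}
where $\Lambda:=(-d^2/dx^2)^{1/2}$. This is the planar counterpart of the model of Yiantsios and Davis \cite{YD90} for the drainage of a film with mobile interfaces. For this equation no small parameter is needed.

\begin{thm}\label{MT2}
For every positive $h_0\in H^2(\bS)$, Problem \eqref{TFE} has a unique positive global solution $h$ which belongs to $L_2((0,T),H^{7/2}(\bS))\cap H^1((0,T),H^{1/2}(\bS))$ for all $T>0$. It converges exponentially to $h_*$ in $H^2(\bS)$ and satisfies
\begin{equation}\label{ENT}
\frac{d}{d\tau}\int_\bS\frac{dx}{h^2}\leq-\frac94\,\|\Lambda^{3/2}\log h\|_0^2,\qquad \Big|\log\frac h{h_*}\Big|\leq\frac12\|h_0'\|_0\|1/h_0\|_0.
\end{equation}
Moreover, for fixed $b_0$ and $s<2$, the functions $h$ from Theorem~\ref{MT1}, written in the time $\tau$, converge to this solution in $H^s(\bS)$ as $\e\to0$, uniformly for $\tau\geq0$.
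\end{thm}

\begin{rem}
Problem \eqref{prob} is invariant under simultaneous dilation of space and time. Theorem~\ref{MT1} therefore says that a flat sheet recovers from a disturbance of any amplitude which leaves the thickness positive, once the wavelength is long enough. This does not follow from the decay of the interface length. Indeed, there is a ruptured profile with mean $h_*$ and $\|h'\|_0^2=6h_*^2/\pi$, while $E_0$ may be arbitrarily large. On the other hand, the slopes in Theorem~\ref{MT1} are small and $\e_0$ depends on $M$. Global regularity for general large data is not settled here.
\end{rem}

The central new ingredient is the first inequality in \eqref{ENT}. The strategy of bounding a film from below by combining $\|h'\|_0$ with $\int h^{-2}$ is due to Bernis and Friedman \cite{BF90}, and entropies for other nonlocal thin film equations appear e.g.\ in \cite{IM11}. For \eqref{TFE}, the entropy production has no evident sign. We write it as a double integral and turn it into a sum of squares by integration by parts in both variables. This is a two-point version of the procedure which J\"ungel and Matthes \cite{JM06} systematized for local equations.

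To pass to \eqref{STOKES}, we follow \cite{GP08,MP12} in using parabolic energy estimates in $\e$-dependent norms. Our estimates are made in $H^2$, and their constants depend only on the $H^1$-norms of $b$ and $h$ and on $\min h$. The defect in the entropy inequality is then of order $\sqrt\e$ even after integration over $(0,\infty)$.

\subsection{Outline}
Section~\ref{S:2} treats the fixed-time problem, with estimates that are uniform in $\e$. In Section~\ref{S:3} we derive the dissipation estimate in $H^2$ and identify the leading part of the velocity in the sheet. The entropy inequality is proved in Section~\ref{S:4}, which can be read independently. Section~\ref{S:5} contains the local theory and the proofs of the main results. The estimate behind the parabolic smoothing is given in Appendix~\ref{S:A}.

\subsection{Notation}
Integrals without a domain are taken over $\bS$, sums without an index run over the two signs $\pm$, and $\|\cdot\|$ is the norm of $L_2(\Omega)$. A function on $\bS$ is \emph{mean-free} if its integral vanishes. Negative powers of $\Lambda$ are set to zero on constants. We write $\Lambda_1:=(1+\Lambda^2)^{1/2}$, so that $\|\zeta\|_s=\|\Lambda_1^s\zeta\|_0$, and
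\[
Q(h):=hh''-\tfrac12h'^2,\qquad\text{so that}\qquad Q(h)'=hh'''.
\]
We freely use interpolation, the embedding $H^{1/4}(\bS)\hookrightarrow L_4(\bS)$, and the estimate
\begin{equation}\label{prod}
\|\zeta\xi\|_s\leq C\|\zeta\|_1\|\xi\|_s,\qquad |s|\leq1.
\end{equation}

\section{The fixed-time problem in a thin sheet}\label{S:2}

Fix $L\geq1$. Let $\cU$ be the set of all $f\in H^2(\bS)^2$, written as $f_\pm=\e(b\pm h)$, such that $b$ is mean-free and
\begin{equation}\label{defU}
L^{-1}<h<L,\qquad \|b'\|_0^2+\|h'\|_0^2<L^2,\qquad \|f''\|_0^2<\e.
\end{equation}
The positive constants $C$ and $c$ depend only on $L$, $\mi$, $\mo$, and $\sigma$, and $\e$ is assumed small in terms of these quantities. Constants that may also depend on $\e$ are written $C_\e$. For $f\in\cU$ we have
\begin{equation}\label{basic}
\|f\|_1\leq C\e,\qquad \|f'\|_\infty^2\leq C\e^{3/2},\qquad \|h\|_1+\|1/h\|_1+\e\|1/h\|_2\leq C.
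\end{equation}

Let $\cV:=\{\varphi\in H^1_{\rm loc}(\Omega)^2\,|\,\nabla\varphi\in L_2(\Omega)\}$. For $\varphi\in\cV$ we denote the traces on $\Gamma_\pm$ by $\varphi^\pm$ and set
\[
N_\pm(\varphi):=\varphi_2^\pm-f_\pm'\varphi_1^\pm,\qquad \ov\varphi:=\frac1{2\e h}\int_{f_-}^{f_+}\varphi\,dy.
\]
Then
\begin{equation}\label{flux}
N_+(\varphi)-N_-(\varphi)=\int_{f_-}^{f_+}\vdiv\varphi\,dy-2\e(h\ov\varphi_1)'.
\end{equation}
The subspace $\cV_0:=\{\varphi\in\cV\,|\,\ov\varphi\text{ is mean-free}\}$ is a Hilbert space with norm $\|\nabla\varphi\|$. With
\[
a(v,\varphi):=2\int_\Omega\mu\,e(v):e(\varphi),\qquad d(\varphi,p):=\int_\Omega p\vdiv\varphi,
\]
the weak form of the fixed-time problem reads
\begin{equation}\label{weak}
a(v,\varphi)-d(\varphi,p)=\sigma\sum\int\kappa_\pm N_\pm(\varphi)\,dx\quad\text{for all $\varphi\in\cV$},\qquad\vdiv v=0.
\end{equation}
The right side vanishes for constant $\varphi$, so it suffices to test with $\varphi\in\cV_0$.

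Expansion in a Fourier series in $x$ gives two facts which do not involve $f$. First, $2\|e(\varphi)\|^2\geq\|\nabla\varphi\|^2$ on $\cV$. Second, every $r\in L_2(\Omega)$ is the divergence of some $\varphi\in\cV$ with $\|\nabla\varphi\|\leq C\|r\|$. Hence \eqref{weak} has a unique solution $(v,p)\in\cV_0\times L_2(\Omega)$. From now on $v$ denotes this solution, which differs from the velocity in \eqref{STOKES} by a constant vertical vector. The evolution problem becomes
\begin{equation}\label{EP}
\frac{df}{dt}=\Phi(f),\qquad \Phi_\pm(f):=N_\pm(v)-\frac1{2\pi}\int N_\pm(v)\,dx.
\end{equation}
The means of $b$ and $h$ are conserved, and \eqref{flux} gives
\begin{equation}\label{cons}
\p_th+(hU)'=0,\qquad U:=\ov v_1.
\end{equation}

We flatten the interfaces by the substitution $y=\eta(x,z)$, where
\[
\eta:=\e b+zh\quad\text{for $|z|\leq\e$},\qquad \eta:=f_\pm+z\mp\e\quad\text{for $\pm z\geq\e$}.
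\]
This change of variables is bi-Lipschitz, uniformly for $f\in\cU$ and in $\e$. Functions and their pull-backs are denoted by the same letter, and vector fields keep their Cartesian components. The symbols $\nabla$, $\vdiv$, $a$, and $d$ keep their meaning. In the variables $(x,z)$, the space $\cV_0$ and the function $\mu$ do not depend on $f$. Apart from the factor $\mu$, the coefficients of $a$ and $d$ are polynomials in $\eta_x$, $\eta_z$, and $1/\eta_z$. They are bounded, and their $x$-derivatives are bounded pointwise by $C(|h'|+|f''|)$. Moreover,
\begin{equation}\label{trace}
\|\varphi^\pm\|_{1/2}+\|\ov\varphi\|_{1/2}\leq C\|\nabla\varphi\|,\qquad\varphi\in\cV_0.
\end{equation}

Opposite normal forces of long wavelength on the two interfaces are almost balanced by the pressure in the sheet. We split off this part. Let $P_\e$ be the projection onto the Fourier modes $|k|\leq1/\e$. For a mean-free pair $\gamma=(\gamma_+,\gamma_-)$ we set
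\begin{gather*}
\beta=\beta[\gamma]:=\tfrac12P_\e(\gamma_+-\gamma_-),\qquad g_\pm=g_\pm[\gamma]:=\gamma_\pm\mp\beta,\\
|\gamma|_s^2:=\|g\|_{s-1/2}^2+\e^2\|\beta\|_{s+1/2}^2.
\end{gather*}
These norms form a Hilbert scale, $|\gamma|_1$ is uniformly equivalent to $|\gamma'|_0$, and
\begin{equation}\label{norms}
c\,\e\|\gamma\|_{s-1/2}\leq|\gamma|_s\leq C\|\gamma\|_{s-1/2},\qquad \|\gamma_++\gamma_-\|_{s-1/2}\leq C|\gamma|_s.
\end{equation}
Define
\[
G[\gamma](\varphi):=\sum\int g_\pm N_\pm(\varphi)\,dx+2\e\int\beta'h\ov\varphi_1\,dx.
\]
By \eqref{flux},
\begin{equation}\label{GN}
\sum\int\gamma_\pm N_\pm(\varphi)\,dx=G[\gamma](\varphi)+\int_{\Oi}\beta[\gamma]\vdiv\varphi.
\end{equation}
With the modified pressure $q:=p+\sigma\beta[\kappa]\mathbf 1_{\Oi}$, Problem \eqref{weak} is thus the case $\gamma=\kappa$ of
\begin{equation}\label{aux}
a(v,\varphi)-d(\varphi,q)=\sigma G[\gamma](\varphi)\quad\text{for all $\varphi\in\cV_0$},\qquad\vdiv v=0.
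\end{equation}

The next lemma shows that $|\cdot|_0$ is the natural norm for the force.

\begin{lemma}\label{L:G}
For $f\in\cU$ and mean-free $\gamma\in H^{-1/2}(\bS)^2$ we have $\|G[\gamma]\|_{\cV_0'}\leq C|\gamma|_0$ and
\[
|\gamma|_0\leq C\sup\{G[\gamma](\varphi)\,|\,\varphi\in\cV_0,\ \vdiv\varphi=0,\ \|\nabla\varphi\|\leq1\}.
\]
\end{lemma}
\begin{proof}
The first estimate follows from \eqref{prod} and \eqref{trace}. For the second we construct test fields in the original variables $(x,y)$.

Let $C_1$ be such that $|f_\pm|\leq C_1\e$. Choose $\chi_0,\chi_1\in {\rm C}_0^\infty(\R)$ with $\chi_0=1$ on $[-2C_1,2C_1]$, $\chi_1(0)=1$, and $\chi_1=0$ outside $(-1/L,1/L)$. For smooth $A$ on $\bS$ let
\begin{gather*}
W_0(\cdot,y):=\chi_0(y\Lambda_1)P_\e A,\qquad W_1(\cdot,y):=\chi_1(y\Lambda_1)(1-P_\e)A,\\
\cE A(x,y):=W_0(x,y)+\sum W_1(x,y-f_\pm(x)).
\end{gather*}
We have $W_0(\cdot,y)=P_\e A$ for $|y|\leq C_1\e$, and $W_1(\cdot,y)=0$ for $|y|\geq\e/L$. Since $f_+-f_->2\e/L$, the function $\cE A$ has the trace $A$ on both interfaces.

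For $W\in\{W_0,W_1\}$, Plancherel's theorem gives $\|\,|y|^i\nabla^jW\|\leq C\|A\|_{j-i-1/2}$ for $i\leq1$ and $j\leq2$. The terms containing $f''$ which arise from the chain rule are estimated by
\[
\|f''W\|\leq C\|f''\|_0\|A\|_{1/2},\qquad \|f''\p_yW\|\leq C\|f''\|_0\|A\|_{3/2}.
\]
As $|y-\e b|\leq|y|+C\e$, we obtain
\[
\|\nabla^2\cE A\|\leq C\|A\|_{3/2},\qquad \|\nabla^2((y-\e b)\cE A)\|\leq C(\|A\|_{1/2}+\e\|A\|_{3/2}).
\]

Now let $A_0,A_1$ be smooth, and put $V:=(A_1+\lambda)/h$ with $\lambda\in\R$ chosen so that $V$ is mean-free. From \eqref{prod} and \eqref{basic} we get
\[
\|V\|_{1/2}+\e\|V\|_{3/2}\leq C(\|A_1\|_{1/2}+\e\|A_1\|_{3/2}).
\]
Set $\psi:=\cE A_0+(y-\e b)\cE V$ and $\varphi:=(\psi_y,-\psi_x)$. The traces of $\psi$ on $\Gamma_\pm$ are $A_0\pm\e(A_1+\lambda)$, and $\ov\varphi_1=V$. Adding a constant to $\varphi_2$, which does not change $G[\gamma](\varphi)$, we achieve $\varphi\in\cV_0$. By \eqref{GN},
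\[
G[\gamma](\varphi)=\int(\gamma_++\gamma_-)'A_0\,dx+\e\int(\gamma_+-\gamma_-)'A_1\,dx,
\]
while $\|\nabla\varphi\|\leq C(\|A_0\|_{3/2}+\|A_1\|_{1/2}+\e\|A_1\|_{3/2})$. Varying $A_0$, we see that the supremum controls $\|g_++g_-\|_{-1/2}$. Varying $A_1$ over the modes $|k|\leq1/\e$, it controls $\e\|\beta\|_{1/2}$. Varying $A_1$ over the remaining modes, it controls $\|g_+-g_-\|_{-1/2}$.
\end{proof}

\begin{lemma}\label{L:C}
Let $f\in\cU$, let $\gamma\in H^{-1/2}(\bS)^2$ be mean-free, and let $F\in\cV_0'$. Assume that $(w,r)\in\cV_0\times L_2(\Omega)$ satisfies
\begin{equation}\label{pert}
a(w,\varphi)-d(\varphi,r)=\sigma G[\gamma](\varphi)+F(\varphi),\qquad\varphi\in\cV_0,
\end{equation}
and define the \emph{defect} $\rho:=\|F\|_{\cV_0'}+\|\vdiv w\|$. Then
\[
\|\nabla w\|+\|r\|\leq C(|\gamma|_0+\rho)\qquad\text{and}\qquad G[\gamma](w)\geq c|\gamma|_0^2-C\rho^2.
\]
\end{lemma}
\begin{proof}
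Testing with a field of divergence $r$ yields $\|r\|\leq C(\|\nabla w\|+|\gamma|_0+\rho)$. Testing with $w$ then gives the first estimate, and also
\[
\sigma G[\gamma](w)\geq c\|\nabla w\|^2-C\rho(|\gamma|_0+\rho).
\]
Finally, testing with divergence free fields and using Lemma~\ref{L:G}, we find that $|\gamma|_0\leq C(\|\nabla w\|+\rho)$. This implies the second estimate.
\end{proof}

For fixed $\e$, the coefficients of $a$ and $d$ in $L_\infty$, and the functional $G[\kappa]$ in $\cV_0'$, are Lipschitz continuous functions of $f\in\cU$. By Lemma~\ref{L:C}, so are $(v,q)\in\cV_0\times L_2(\Omega)$ and $\Phi(f)\in H^{1/2}(\bS)^2$.

We close this section by showing that the curvature is almost linear in the norms $|\cdot|_s$. If $\|m\|_1\leq C\e^{5/4}$ and $\zeta$ is a mean-free pair, then \eqref{prod} and \eqref{norms} give, with componentwise multiplication,
\begin{equation}\label{mult}
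|(m\zeta)'|_0\leq C\e^{5/4}\|\zeta\|_{1/2}\leq C\e^{1/4}|\zeta'|_0.
\end{equation}
By \eqref{defU} and \eqref{basic}, this applies to $m=\omega^{-1}-1$ and to $m=\omega^{-3}-1$. Writing
\[
\cN_j:=|f''|_j,\qquad j=0,1,
\]
and using $\kappa-f''=((\omega^{-1}-1)f')'=(\omega^{-3}-1)f''$, we conclude that
\begin{equation}\label{curv}
|\kappa-f''|_j\leq C\e^{1/4}\cN_j,\qquad j=0,1.
\end{equation}
In the same way, for $f,\tilde f\in\cU$,
\begin{equation}\label{curvd}
|\kappa(f)-\kappa(\tilde f)-(f-\tilde f)''|_0\leq C\e^{1/4}|(f-\tilde f)''|_0.
\end{equation}

\section{Tangential regularity and the long-wave approximation}\label{S:3}

We now differentiate \eqref{aux} along the interfaces. Here $\p_x$ is taken at fixed $z$. For a solution $(v,q)$ of \eqref{aux} we let $Z_j$ be the norm of $(\p_xv,\p_zv,q)$ in $L_2(\R_z,H^j(\bS))$. Differentiating the coefficients of $G$ produces the functional
\[
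R[\gamma](\varphi):=-\sum\int g_\pm f_\pm''\varphi_1^\pm\,dx+2\e\int\beta'h'\ov\varphi_1\,dx,
\]
in the sense that
\begin{equation}\label{GR}
G[\gamma](\p_x\varphi)+G[\gamma'](\varphi)+R[\gamma](\varphi)=0.
\end{equation}

\begin{lemma}\label{L:T}
Let $f\in\cU$ and the mean-free pair $\gamma$ be smooth, and let $(v,q)$ solve \eqref{aux}. Then $Z_j\leq C|\gamma|_j$ for $j=0,1$, and
\begin{equation}\label{trs}
\|v^\pm\|_{s+1/2}+\|\ov v\|_{s+1/2}\leq C|\gamma|_s,\qquad s\in[0,1].
\end{equation}
The pair $(w,r):=\p_x(v,q)$ satisfies \eqref{pert}, with $\gamma'$ in place of $\gamma$ and with defect $\rho\leq C|\gamma|_0^{1/4}|\gamma|_1^{3/4}$.
\end{lemma}
\begin{proof}
Lemma~\ref{L:C} gives $Z_0\leq C|\gamma|_0$. Applied to difference quotients, it shows that $(v,q)$ has $x$-derivatives of all orders in $\cV_0\times L_2(\Omega)$. By \eqref{GR}, the pair $(w,r)$ satisfies \eqref{pert} with $\gamma'$. The functional $F$ consists of $\sigma R[\gamma]$ and of the terms in which $\p_x$ falls on a coefficient of $a$ or $d$. The latter terms, and also $\|\vdiv w\|$, are bounded by
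\[
C(\|h'\|_0+\|f''\|_0)\,\|(\p_xv,\p_zv,q)\|_{L_2(\R_z,L_\infty(\bS))}\leq CZ_0^{1/2}Z_1^{1/2}.
\]
H\"older's inequality and \eqref{trace} give
\[
\|R[\gamma]\|_{\cV_0'}\leq C(\|f''\|_0\|g\|_{L_4}+\e\|h'\|_0\|\beta'\|_{L_4})\leq C|\gamma|_{3/4}.
\]
Lemma~\ref{L:C} now yields $Z_1\leq C(|\gamma|_1+Z_0^{1/2}Z_1^{1/2})$. Hence $Z_1\leq C|\gamma|_1$, and the bound for $\rho$ follows. For $s=0,1$, the estimate \eqref{trs} is a consequence of \eqref{trace}. For the remaining $s$ it follows by interpolation, since $v$ depends linearly on $\gamma$.
\end{proof}

\begin{prop}\label{P:D}
Let $f\in\cU\cap H^{5/2}(\bS)^2$, and let $(v,q)$ solve \eqref{aux} with $\gamma=\kappa$. Then $Z_j\leq C\cN_j$ for $j=0,1$, and
\begin{gather}
a(v,v)\geq c\,\cN_0^2,\qquad \|v^\pm\|_1\leq C,\qquad \|\Phi(f)\|_{3/2}\leq C\|f\|_{5/2},\label{D0}\\
\sum\int f_\pm''\,\Phi_\pm(f)''\,dx\leq-c\,\cN_1^2+C(1+\|h''\|_0^2)\,\cN_0^2.\label{D1}
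\end{gather}
\end{prop}
\begin{proof}
By approximation in $H^{5/2}$ and the continuity of $f\mapsto(v,q,\Phi(f))$, we may assume that $f$ is smooth. In view of \eqref{curv}, $|\kappa|_j$ is equivalent to $\cN_j$. The bounds for $Z_j$ and $a(v,v)=\sigma G[\kappa](v)$ thus follow from Lemmas~\ref{L:C} and~\ref{L:T}. From \eqref{trs} we get
\begin{equation}\label{v1}
\|v^\pm\|_1+\|\ov v\|_1\leq C|\kappa|_{1/2}\leq C\min\{\|f''\|_0,\ \cN_0^{1/2}\cN_1^{1/2}\}.
\end{equation}
Together with $\|f_\pm'v_1^\pm\|_{3/2}\leq C(\|f'\|_{3/2}\|v^\pm\|_1+\|f'\|_1\|v^\pm\|_{3/2})$, this proves \eqref{D0}.

Let $w:=\p_xv$. By \eqref{GN} and \eqref{GR}, the left side of \eqref{D1} equals
\[
G[f''''](v)=-G[f'''](w)-R[f'''](v).
\]
According to Lemma~\ref{L:T} and \eqref{curv}, the pair $\p_x(v,q)$ satisfies \eqref{pert} with $\gamma=f'''$ and
\[
\rho\leq C(\cN_0^{1/4}\cN_1^{3/4}+\e^{1/4}\cN_1).
\]
For small $\e$, Lemma~\ref{L:C} and Young's inequality give $G[f'''](w)\geq c\,\cN_1^2-C\cN_0^2$.

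It remains to bound $R[f'''](v)$. With $g:=g[f'']$ and $\beta:=\beta[f'']$ we have
\[
R[f'''](v)=-\sum\int g_\pm'(g_\pm\pm\beta)v_1^\pm\,dx+2\e\int\beta''h'\ov v_1\,dx.
\]
Note that $\|g\|_0+\|\beta\|_{1/2}\leq C\e^{-1/2}\|f''\|_0\leq C$. Integrating by parts in the first line below, and using \eqref{prod} in the other two, we find
\begin{align*}
\Big|\int g_\pm'g_\pm v_1^\pm\,dx\Big|&\leq\|g\|_{L_4}^2\|v^\pm\|_1\leq C\|g\|_0\|g\|_{1/2}\|v^\pm\|_1\leq C\cN_1\|v^\pm\|_1,\\
\Big|\int g_\pm'\beta v_1^\pm\,dx\Big|&\leq C\|g\|_{1/2}\|\beta\|_{1/2}\|v^\pm\|_1\leq C\cN_1\|v^\pm\|_1,\\
\e\Big|\int\beta''h'\ov v_1\,dx\Big|&\leq C\e\|\beta\|_{3/2}\|h'\|_{1/2}\|\ov v\|_1\leq C\cN_1\|h'\|_{1/2}\|\ov v\|_1.
\end{align*}
By \eqref{v1},
\[
|R[f'''](v)|\leq C(1+\|h'\|_{1/2})\,\cN_0^{1/2}\cN_1^{3/2}.
\]
Since $\|h'\|_{1/2}^4\leq C\|h''\|_0^2$, Young's inequality completes the proof.
\end{proof}

Next we compare the velocity $U$ from \eqref{cons} with the velocity in \eqref{TFE}.

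\begin{prop}\label{P:A}
For $f\in\cU\cap H^{5/2}(\bS)^2$ we have
\[
\Big\|U-\frac{\sigma\e^2}{2\mo}\Lambda^{-1}(Q(h)')\Big\|_{-1}\leq C\sqrt\e\,\cN_1.
\]
\end{prop}
\begin{proof}
Both terms are mean-free, so it suffices to test with smooth mean-free functions $\vartheta$. In the original variables $(x,y)$, let
\[
B:=\frac1{4\mo}\Lambda^{-1}\vartheta,\qquad \psi(\cdot,y):=ye^{-|y|\Lambda}B,\qquad\varphi:=(\psi_y,-\psi_x).
\]
The function $\Delta\psi=-2\,{\rm sign}(y)\Lambda e^{-|y|\Lambda}B$ is harmonic for $y\neq0$. It jumps by $-4\Lambda B$ across $y=0$, while its $y$-derivative has equal limits from both sides. As $v$ and $\varphi$ are divergence free, integration by parts gives
\[
2\mo\int_\Omega e(v):e(\varphi)=\int\vartheta\,v_1(x,0)\,dx.
\]
The sheet is contained in $\{|y|\leq C\e\}$, and $\sup_y\|\nabla^2\psi(\cdot,y)\|_j\leq C\|B\|_{j+1}$. Hence the left side differs from $a(v,\varphi)$ by at most $C\sqrt\e\,\|\nabla v\|\,\|B\|_1$. Also, $\|U-v_1(\cdot,0)\|_0\leq C\sqrt\e\,\|\nabla v\|$. Using \eqref{weak}, we arrive at
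\begin{equation}\label{A1}
\int\vartheta U\,dx=-\sigma\sum\int\kappa_\pm\frac d{dx}\psi(x,f_\pm(x))\,dx+O(\sqrt\e\,\cN_0\|B\|_1).
\end{equation}

Write $\psi=yB+\psi^0$. Then $\psi^0=\psi^0_y=0$ at $y=0$, and $\psi^0_{yy}=\psi_{yy}$. Integrating in $y$, we get
\[
\|\psi^0_x(\cdot,f_\pm)\|_0\leq C\e^2\|B\|_2,\qquad \|\psi^0_y(\cdot,f_\pm)\|_\infty\leq C\e\|B\|_2.
\]
Since $\|f'\|_0\leq C\e$ and $\|\kappa\|_0\leq\|f''\|_0\leq C\e^{-1}\cN_1$, the contribution of $\psi^0$ to \eqref{A1} is $O(\e\cN_1\|B\|_2)$. In the remaining term we may replace $\kappa$ by $f''$ with an error of the same size, because $\|\kappa-f''\|_0\leq C\sqrt\e\,\cN_1$ and $\|(f_\pm B)'\|_0\leq C\e\|B\|_1$. Finally,
\[
-\sum\int f_\pm''(f_\pm B)'\,dx=-2\e^2\int Q(h)B'\,dx-2\e^2\int b''(bB)'\,dx.
\]
By \eqref{norms} we have $\e\|b''\|_0\leq C\cN_1$, so the last term is $O(\e\cN_1\|B\|_1)$. As $\|B\|_2\leq C\|\vartheta\|_1$, the claim follows.
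\end{proof}

\section{The entropy inequality}\label{S:4}

Along positive solutions of \eqref{TFE} we have $\frac d{d\tau}\int h^{-2}\,dx=-3I(h)$, where
\[
I(h):=\int Q(h)\,\Lambda(h^{-2})\,dx.
\]
This section is devoted to the following inequality.

\begin{thm}\label{T:E}
Every positive $h\in H^2(\bS)$ satisfies $I(h)\geq\frac34\|\Lambda^{3/2}\log h\|_0^2$.
\end{thm}
\begin{proof}
Both sides are continuous on the set of positive functions in $H^2(\bS)$, so we may assume that $h$ is smooth.
\medskip

\noindent{\em Step 1.} We introduce a finite part integral. Let $F$ be smooth on $\bS\times\R$ with $|F(x,s)|\leq C(1+s^2)$. Set $\phi(s):=\int F(x,s)\,dx$ and
\[
\langle F\rangle:=\int_0^\infty\frac{\phi(s)+\phi(-s)-2\phi(0)-\phi''(0)s^2}{s^4}\,ds.
\]
This linear functional has the following properties.
\begin{itemize}
\item[(a)] If $F\geq0$ and $F=O(s^4)$ as $s\to0$, then $\langle F\rangle\geq0$.
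\item[(b)] If $|F|+|\p_sF|\leq C(1+|s|)$, then $\langle s\p_sF\rangle=3\langle F\rangle$.
\item[(c)] $\langle F\rangle$ is unchanged by the substitution $(x,s)\mapsto(x+s,-s)$.
\item[(d)] For smooth $\zeta,\xi$ on $\bS$,
\[
\langle\zeta(x+s)\xi(x)\rangle=\frac\pi6\int\zeta\Lambda^3\xi\,dx,\qquad\langle s^2\zeta(x+s)\xi(x)\rangle=-\pi\int\zeta\Lambda\xi\,dx.
\]
\end{itemize}
Properties (a) and (c) are immediate, and (b) is an integration by parts. Property (d) follows by Fourier expansion from
\[
\int_0^\infty\frac{2\cos ks-2+k^2s^2}{s^4}\,ds=\frac\pi6|k|^3,\qquad\int_0^\infty\frac{2\cos ks-2}{s^2}\,ds=-\pi|k|.
\]

\noindent{\em Step 2.} Let $u:=\log h$ and
\[
D:=u(x+s)-u(x),\qquad X:=su'(x+s),\qquad Y:=su'(x).
\]
Since $Q(h)=\frac12(h^2)''-\frac32h'^2$, property (d) gives
\begin{equation}\label{E1}
\frac{2\pi}3I(h)=\langle e^{2D}X^2\rangle-2\langle e^{2D}\rangle,
\end{equation}
as well as
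\begin{equation}\label{E2}
\langle1\rangle=\langle D\rangle=\langle X^2\rangle=\langle Y^2\rangle=0,\qquad\langle D^2\rangle=-\frac\pi3\|\Lambda^{3/2}u\|_0^2.
\end{equation}
For a smooth function $H$ on $\R$ we have
\begin{gather*}
s\p_sH(D)=H'(D)X,\qquad s\p_xH(D)=H'(D)(X-Y),\\
s\p_s(H'(D)Y)=H''(D)XY+H'(D)Y.
\end{gather*}
Together with (b), this yields the rules
\begin{equation}\label{rules}
\langle H'(D)X\rangle=\langle H'(D)Y\rangle=3\langle H(D)\rangle,\qquad\langle H''(D)XY\rangle=6\langle H(D)\rangle.
\end{equation}

\noindent{\em Step 3.} Consider
\[
A_1:=e^DX+\tfrac12Y-\tfrac32(e^D-1),\qquad A_2:=X+Y-2D+\tfrac16D^3.
\]
Each of $D$, $X$, and $Y$ equals $su'(x)+O(s^2)$. Hence $A_1,A_2=O(s^2)$, and $\langle A_1^2\rangle,\langle A_2^2\rangle\geq0$ by (a). We expand the squares and apply \eqref{E2} and \eqref{rules}. For the first,
\begin{align*}
\langle A_1^2\rangle&=\big\langle e^{2D}X^2+\tfrac14Y^2+e^DXY-3(e^{2D}-e^D)X-\tfrac32(e^D-1)Y+\tfrac94(e^D-1)^2\big\rangle\\
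&=\langle e^{2D}X^2\rangle+6\langle e^D\rangle-9\langle\tfrac12e^{2D}-e^D\rangle-\tfrac92\langle e^D\rangle+\tfrac94\langle e^{2D}-2e^D\rangle\\
&=\langle e^{2D}X^2\rangle-\tfrac94\langle e^{2D}\rangle+6\langle e^D\rangle.
\end{align*}
For the second,
\begin{align*}
\langle A_2^2\rangle&=\big\langle X^2+Y^2+2XY-2(2D-\tfrac16D^3)(X+Y)+(2D-\tfrac16D^3)^2\big\rangle\\
&=6\langle D^2\rangle-12\langle D^2-\tfrac1{24}D^4\rangle+\langle4D^2-\tfrac23D^4+\tfrac1{36}D^6\rangle\\
&=\langle-2D^2-\tfrac16D^4+\tfrac1{36}D^6\rangle.
\end{align*}
By (c), we may replace $e^{jD}$ by $\cosh jD$ in $\langle e^{jD}\rangle$. Therefore \eqref{E1} becomes
\[
\frac{2\pi}3I(h)=\langle A_1^2\rangle+\big\langle\tfrac14\cosh2D-6\cosh D\big\rangle.
\]
Now
\[
\tfrac14\cosh2D-6\cosh D=-\tfrac{23}4-\tfrac52D^2-\tfrac1{12}D^4+\tfrac1{72}D^6+A_3,\qquad A_3:=\sum_{k\geq4}\frac{4^{k-1}-6}{(2k)!}D^{2k}.
\]
We obtain the identity
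\[
\frac{2\pi}3I(h)=\langle A_1^2\rangle+\frac12\langle A_2^2\rangle+\langle A_3\rangle-\frac32\langle D^2\rangle.
\]
The first three terms are nonnegative by (a). By \eqref{E2}, the last one equals $\frac\pi2\|\Lambda^{3/2}u\|_0^2$.
\end{proof}

\section{The evolution problem and proof of the main results}\label{S:5}

We begin with the local theory for \eqref{EP}, for a fixed small $\e$.

\begin{prop}\label{P:L}
For every $f_0\in\cU$ there are $T>0$ and a solution $f\in\bE(T)$ of \eqref{EP} with $f(0)=f_0$ and with values in $\cU$. It is the only solution in $\bE(T)$ with this initial value, and it belongs to ${\rm C}((0,T],H^k(\bS)^2)$ for all $k\in\N$. The time $T$ has a positive lower bound depending only on $\e$, $L$, the physical constants, and the margins by which $f_0$ satisfies \eqref{defU}.
\end{prop}
\begin{proof}
{\em Existence.} Let $\Pi_n$ be the projection onto the modes $|k|\leq n$. For large $n$ we solve the ordinary differential equation
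\[
\frac{df^n}{dt}=\Pi_n\Phi(f^n),\qquad f^n(0)=\Pi_nf_0.
\]
As long as $f^n\in\cU$, Proposition~\ref{P:D} gives
\[
\frac d{dt}\|(f^n)''\|_0^2+C_\e^{-1}\|f^n\|_{5/2}^2\leq C_\e,\qquad\|\p_tf^n\|_0\leq C_\e,\qquad\|\p_tf^n\|_{3/2}\leq C\|f^n\|_{5/2}.
\]
In particular, $\|f^n(t)-f^n(0)\|_1\leq C_\e t^{1/2}$. Hence $f^n$ satisfies \eqref{defU} with uniform margins on an interval $[0,T]$ as in the statement, and $(f^n)$ is bounded in $\bE(T)$. A subsequence converges weakly in $\bE(T)$ and strongly in $L_2((0,T),H^2(\bS)^2)$. Since $\Phi:\cU\to H^{1/2}(\bS)^2$ is Lipschitz continuous, the limit is a solution.
\medskip

\noindent{\em Smoothing.} Let $\ell\geq2$. By Lemma~\ref{L:A} and interpolation with $H^2$, the function $\phi:=\|\p_x^{\ell+1}f^n\|_0^2$ satisfies $\phi'\leq C_1-C_1^{-1}\phi^{1+\alpha}$, with $C_1,\alpha>0$ independent of $n$. Thus $f^n$ is bounded in $H^{\ell+1}$ on $[t_0,T]$ for every $t_0>0$, uniformly in $n$. The continuity of $f$ in $H^k$ follows by interpolation.
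\medskip

\noindent{\em Uniqueness.} A solution which starts in $\cU$ remains there for a short time. It therefore suffices to consider two solutions $f,\tilde f$ with values in $\cU$ and the same initial value. Their difference $\delta:=f-\tilde f$ is mean-free. We subtract the corresponding problems \eqref{aux} in the variables $(x,z)$, and use the forms associated with $f$. Then $(w,r):=(v-\tilde v,q-\tilde q)$ satisfies \eqref{pert} with $\gamma=\delta''$.

The coefficients of the two problems differ pointwise by at most $C_\e(|\delta|+|\delta'|)$. Estimating as in Lemma~\ref{L:T}, and using \eqref{curvd}, we find for almost all $t$ that
\[
\rho\leq C\e^{1/4}|\delta''|_0+C_\e\|\tilde f\|_{5/2}\|\delta\|_1.
\]
Up to a constant, $\p_t\delta_\pm=N_\pm(w)-\delta_\pm'\tilde v_1^\pm$. Hence, by \eqref{GN},
\[
\frac12\frac d{dt}\|\delta'\|_0^2=-G[\delta''](w)-\int_{\Oi}\beta[\delta'']\vdiv w-\frac12\sum\int\delta_\pm'^2(\tilde v_1^\pm)'\,dx.
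\]
The last two terms are bounded by $C_\e\|\delta\|_1(\rho+|\delta''|_0)$, in view of \eqref{D0}. Lemma~\ref{L:C} now gives
\[
\frac d{dt}\|\delta'\|_0^2\leq C_\e(1+\|\tilde f\|_{5/2}^2)\|\delta'\|_0^2,
\]
and Gronwall's lemma shows that $\delta=0$.
\end{proof}

The main result follows by combining three estimates: for the length, for the $H^2$-norm, and for the entropy.

\begin{proof}[Proof of Theorem~\ref{MT1}]
After a vertical translation we may assume that $b_*=0$. Set $L:=2M\exp(2M^2+1)$, so that all constants below depend only on $M$ and the physical parameters. For small $\e$ we have $f(0)\in\cU$. Let $[0,T_+)$ be the maximal interval on which there is a solution with values in $\cU$. On this interval we consider
\begin{gather*}
\cL:=\sum\int(\omega_\pm-1)\,dx,\qquad E:=\|b'\|_0^2+\|h'\|_0^2,\\
K:=\|b''\|_0^2+\|h''\|_0^2,\qquad S:=\int h^{-2}\,dx.
\end{gather*}

\noindent{\em Step 1: The length.} Testing \eqref{weak} with $v$ and using \eqref{D0}, we get
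\begin{equation}\label{M1}
\frac{d\cL}{dt}=-\frac1\sigma a(v,v)\leq-c\,\cN_0^2.
\end{equation}
By \eqref{basic}, $\cL=(1+O(\e^{3/2}))\e^2E$. Therefore
\begin{equation}\label{M2}
E(t)\leq(1+C\e^{3/2})E_0,\qquad\int_0^{T_+}\cN_0^2\,dt\leq C\e^2.
\end{equation}

\noindent{\em Step 2: The $H^2$-norm.} Since $\|f''\|_0^2=2\e^2K$, the estimate \eqref{D1} gives
\[
\e^2\frac{dK}{dt}+c\,\cN_1^2\leq C(1+K)\cN_0^2.
\]
Gronwall's lemma and \eqref{M2} show that $K\leq C$. Adding a large multiple of \eqref{M1}, we find that $W:=\e^2K+C_2\cL$ satisfies $dW/dt\leq-c\,\cN_1^2$ for a suitable constant $C_2$. Moreover, \eqref{norms} gives $\cN_1^2\geq c\,\e^2\|f''\|_0^2\geq c\,\e^2W$, and $W(0)\leq C\e^2$. Hence
\begin{equation}\label{M3}
K(t)\leq Ce^{-c\e^2t},\qquad\int_0^{T_+}\cN_1^2\,dt\leq C\e^2.
\end{equation}

\noindent{\em Step 3: The entropy.} By \eqref{cons} we have $dS/dt=-3\int(h^{-2})'U\,dx$. Furthermore,
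\[
\|(h^{-2})'\|_1\leq C\|h''\|_0\leq C\e^{-2}\cN_1.
\]
Proposition~\ref{P:A} and Theorem~\ref{T:E} thus yield
\[
\frac{dS}{dt}\leq-\frac{3\sigma\e^2}{2\mo}I(h)+C\e^{-3/2}\cN_1^2\leq C\e^{-3/2}\cN_1^2.
\]
By \eqref{M3}, it follows that $S(t)\leq S_0+C\sqrt\e$.
\medskip

\noindent{\em Step 4: Conclusion.} The function $h(t)$ takes its mean value $h_*$ somewhere on $\bS$. Consequently,
\begin{equation}\label{M4}
\Big|\log\frac{h(t,x)}{h_*}\Big|\leq\frac12\int\frac{|h'|}h\,dx\leq\frac12\sqrt{ES}\leq\frac12\sqrt{E_0S_0}+C\sqrt\e.
\end{equation}
We have $E_0\leq M^2$, $S_0\leq2\pi M^2$, and $1/M\leq h_*\leq M$. If $\e_0$ is small enough, then \eqref{M2}--\eqref{M4} imply that on $[0,T_+)$
\[
2/L\leq h\leq L/2,\qquad E\leq L^2/4,\qquad\|f''\|_0^2\leq\e/2.
\]
The inequalities \eqref{defU} therefore hold with uniform margins, and Proposition~\ref{P:L} shows that $T_+=\infty$. This proves (i). The claims (ii) and (iii) are \eqref{M4} and \eqref{M3}.
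\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
{\em Existence.} Let $h^\e$ be the function from Theorem~\ref{MT1}, written in the time $\tau$, and let $U^\e:=2\mo U/(\sigma\e^2)$. Then $\p_\tau h^\e+(h^\e U^\e)'=0$. The functions $h^\e$ are uniformly positive and uniformly bounded in $H^2(\bS)$. From \eqref{trs}, \eqref{M3}, the identity $\beta[f'']=\e P_\e h''$, and Proposition~\ref{P:A} we obtain
\[
\int_0^\infty\big(\|U^\e\|_{1/2}^2+\|P_\e(h^\e)''\|_{3/2}^2\big)\,d\tau\leq C,\qquad\int_0^\infty\|U^\e-\Lambda^{-1}(Q(h^\e)')\|_{-1}^2\,d\tau\leq C\e.
\]
Along a subsequence of any sequence $\e\to0$, the functions $h^\e$ therefore converge to some $h$ in ${\rm C}([0,T],H^s(\bS))$ for all $s<2$ and $T>0$, and $U^\e$ converges weakly to $\Lambda^{-1}(Q(h)')$. The limit is positive, solves \eqref{TFE}, and lies in $L_\infty((0,T),H^2(\bS))\cap L_2((0,T),H^{7/2}(\bS))$. The equation then gives $\p_\tau h\in L_2((0,T),H^{1/2}(\bS))$. The exponential decay and the second estimate in \eqref{ENT} follow from Theorem~\ref{MT1} with $b_0=0$. The first estimate in \eqref{ENT} follows from Theorem~\ref{T:E}.
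\medskip

\noindent{\em Uniqueness.} Let $h,\tilde h$ be positive solutions on $[0,T]$ with the same initial value. Both are continuous in $H^2(\bS)$, and $\delta:=h-\tilde h$ is mean-free. We have
\[
\frac12\frac d{d\tau}\|\delta'\|_0^2=-\|\Lambda^{-1/2}(h\delta''')\|_0^2-\int\delta'''\big(h\Lambda^{-1}(\delta\tilde h''')+\delta\Lambda^{-1}(\tilde h\tilde h''')\big)\,dx.
\]
Note that $|\int h\delta'''\,dx|\leq\|h\|_2\|\delta\|_1$. Using \eqref{prod}, with constants depending on the two solutions, we see that the right side is at most
\[
-c\|\delta\|_{5/2}^2+C\|\delta\|_1^2+C\|\tilde h\|_{5/2}\|\delta\|_{5/2}\|\delta\|_1.
\]
Gronwall's lemma gives $\delta=0$.

By uniqueness, the whole family $h^\e$ converges to $h$. The convergence is uniform on $[0,\infty)$ by Theorem~\ref{MT1}~(iii).
\end{proof}

\appendix

\section{An estimate of higher order}\label{S:A}

We prove the estimate which was used for the smoothing in Proposition~\ref{P:L}. The smallness required of $\e$ does not depend on the order $\ell$.

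\begin{lemma}\label{L:A}
For every integer $\ell\geq2$ there is a constant $C$, depending also on $\e$ and $\ell$, such that all smooth $f\in\cU$ satisfy
\[
\sum\int f_\pm^{(\ell+1)}\Phi_\pm(f)^{(\ell+1)}\,dx\leq C-C^{-1}\|f\|_{\ell+3/2}^2.
\]
\end{lemma}
\begin{proof}
In this proof $C$ may depend on $\e$ and $\ell$, while $C_0$ does not. Put $n:=1+\|f\|_{\ell+3/2}$, and call a quantity \emph{negligible} if it is bounded by $Cn^\alpha$ for some $\alpha<1$. Since $\|f\|_2\leq C$, interpolation gives
\begin{equation}\label{int}
\|f\|_s\leq Cn^{(s-2)/(\ell-1/2)},\qquad2\leq s\leq\ell+3/2.
\end{equation}
By the usual composition estimate, the coefficients of $a$ and $d$ (uniformly in $z$) and $\omega^{-3}$ are bounded in $H^s(\bS)$ by $C\|f\|_{s+1}$ for $s\geq1$. Likewise, $\|\kappa\|_s\leq C\|f\|_{s+2}$ for $s\geq0$. All norms of $\beta[\kappa]$ are bounded, because this is a trigonometric polynomial of fixed degree.

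We argue by induction, assuming that $Z_j\leq C\|f\|_{j+3/2}$ for $j<\ell$. For $j\leq1$ this is part of Proposition~\ref{P:D}. The pair $(w,r):=\p_x^\ell(v,q)$ satisfies \eqref{pert} with $\gamma=f^{(\ell+2)}$. There are three contributions to the defect.
\begin{itemize}
\item If $i\geq1$ derivatives fall on a coefficient of $a$ or $d$, the resulting term is bounded by $C\|f\|_{i+1}Z_{\ell-i}^{1/2}Z_{\ell-i+1}^{1/2}$. By \eqref{int}, this is negligible for $i\geq2$.
\item If $i\geq1$ derivatives fall on a coefficient of $G$, the resulting term is bounded by $C\|f\|_{i+1}\|f\|_{\ell-i+9/4}$, as in Lemma~\ref{L:T}. This is negligible.
\item With $m:=\omega^{-3}-1$ we have $\kappa^{(\ell)}-\gamma=(mf^{(\ell+1)})'+([\p_x^{\ell-1},m]f'')'$. By \eqref{mult}, the first term contributes at most $C_0\e^{1/4}|\gamma|_0$. The second contributes at most $C\sum_{i=1}^{\ell-1}\|f\|_{i+3/2}\|f\|_{\ell-i+7/4}$, which is negligible.
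\end{itemize}
Lemma~\ref{L:C} gives $Z_\ell\leq C(n+Z_{\ell-1}^{1/2}Z_\ell^{1/2})$. Hence $Z_\ell\leq C\|f\|_{\ell+3/2}$, which completes the induction step. The term with $i=1$ in the first item is now negligible as well. Thus $\rho\leq C_0\e^{1/4}|\gamma|_0+Cn^\alpha$, and Lemma~\ref{L:C} yields
\[
G[\gamma](w)\geq C^{-1}n^2-C.
\]

By \eqref{GN}, the expression to be estimated equals
\[
-G[\gamma](w)-\int_{\Oi}\beta[\gamma]\vdiv w+\sum\sum_{i=1}^\ell\binom\ell i\int\gamma_\pm f_\pm^{(i+1)}\,\p_x^{\ell-i}v_1^\pm\,dx.
\]
The second term is $O(n)$. In the last sum, the term with $i=\ell$ is bounded by $C\|f\|_{\ell+5/4}^2\|v^\pm\|_1$ after integration by parts. The terms with $i<\ell$ are bounded by
\[
Cn\|f\|_{i+3/2}\|v^\pm\|_{\ell-i+3/4}\leq Cn\|f\|_{i+3/2}Z_{\ell-i}^{3/4}Z_{\ell-i+1}^{1/4}.
\]
By \eqref{D0} and \eqref{int}, all these terms are $O(n^{1+\alpha})$ with $\alpha<1$. Young's inequality completes the proof.\end{proof}

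\end{document}
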